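# The typical number of Nash equilibria in competitive random two-player games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the Nash equilibria of $N\times N$ games whose Gaussian payoff matrices have correlation $\kappa<0$, without using the replica trick. For every $\kappa\in(-1,0)$ we find an explicit fraction $p_*$ such that the equilibria using this fraction of the strategies typically number $\exp(Np_*\ln(1/|\kappa|)+o(N))$. Their payoffs, strategy strengths and overlaps take replica-symmetric values. For $\kappa=-1+\varepsilon$ we prove that the entropy of all equilibria is $\varepsilon/2-\varepsilon^2/4+O(\varepsilon^3)$, which lies below the annealed entropy at second order. Every equilibrium using at least a quarter of the strategies then pays $\pi\varepsilon/\sqrt2+O(\varepsilon^2)$, and these equilibria form a set of diameter of order $\varepsilon$.

When the interests of two players are exactly opposed, game theory makes a definite prediction, since a generic zero-sum game has a single Nash equilibrium (NE). Once the opposition is imperfect, a large game may have exponentially many. What remains of the prediction depends on how many there are in a typical game and on how much they differ.

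Berg [1] studied this question for random payoff matrices with correlation $\kappa$, following work on the zero-sum case [2]. He computed the quenched entropy of NE by the replica method, assuming replica symmetry and a self-averaging determinant. He checked local stability at $\kappa=0$ and left it open for $-1<\kappa<0$. Annealed calculations appear in [3,4], and McLennan and Berg [5] proved that the *mean* number of NE at $\kappa=0$ grows as $e^{0.2816\ldots N}$. The mean only bounds the typical number from above. Recent rigorous work on typical behaviour treats the zero-sum point [6,7], and quenched counts for related non-gradient systems still rely on replicas [8,9].

In this paper we prove matching upper and lower bounds on the typical number for negative $\kappa$. Several ideas come from earlier work.

- Ros, Roy, Biroli and Bunin [8] found with replicas that quenched and annealed counts of Lotka–Volterra equilibria meet at a special "cavity" diversity. Our $p_*$ is its analogue for games.
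- Second moments of Kac–Rice counts were used in [10,11]. Combining a second moment with concentration goes back to Frieze [12].
- Self-averaging is proved one constraint at a time, as for perceptrons [13]. Equality constraints need an additional argument, which we supply.
- Our upper bound counts equilibria relative to a reference equilibrium, in the spirit of Franz and Parisi [14].

Section I states the results. Section II derives counting formulae, and Section III uses them to calculate the typical number of NE. Sections IV and V discuss the results. The determinant estimates and the proof of self-averaging are in the appendices.

## I. The distribution of payoff matrices and the main results

The pairs $(A_{ij},B_{ij})$ are independent and centred Gaussian, with variances $1/N$ and correlation $\kappa\in(-1,0)$. Put
$$\rho=-\kappa,\qquad \sigma^2=1-\rho^2,\qquad \varepsilon=1-\rho .$$
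For $f\in\mathbb R^N$ write $\langle f\rangle=N^{-1}\sum_i f_i$ and $\|f\|=\langle f^2\rangle^{1/2}$. As in [1], mixed strategies satisfy $\langle x\rangle=\langle y\rangle=1$, and the payoffs at a NE are $\nu^x=\max_i(Ay)_i$ and $\nu^y=\max_j(B^Tx)_j$.

Almost surely each NE is determined by its supports $I,J$, these have a common size $k=pN$, and no unused strategy is a best reply. The number $\mathcal N$ of NE thus lies between $1$ and $4^N$. We describe a NE $z$ by
$$v=\frac{x}{\|x\|},\quad v'=\frac{y}{\|y\|},\quad u=Av',\quad u'=B^Tv,\quad \theta=\max_i u_i,\quad \theta'=\max_j u'_j .$$
Then $u_i=\theta$ exactly when $v_i>0$, and $\nu^x=\theta/\langle v'\rangle$. Capital letters $V,U,\Theta,\ldots$ and $K=PN$ refer to a second equilibrium $Z$.

Let $g$ be standard normal, with distribution function $\Phi$. The function $R(\theta)=\mathbb E[(g-\theta)^2\mid g>\theta]$ decreases strictly from $\infty$ to $0$, and $R(0)=1$. Define
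$$R(\theta_*)=\rho,\qquad p_*=\Phi(-\theta_*),\qquad \chi_*=\sqrt{\rho p_*},\qquad S_*=p_*\ln(1/\rho).\tag{1}$$
Let $\mu_*$ be the law of $\big((g-\theta_*)_+/\chi_*,\ \min(g,\theta_*)\big)$, and let $m_*$ be the mean of its first component. For standard normals $g,\tilde g$ with correlation $c$, put
$$\Psi(c)=\chi_*^{-2}\,\mathbb E[(g-\theta_*)_+(\tilde g-\theta_*)_+].$$
On $[0,1]$ this function is increasing and strictly convex, with $\Psi(0)>0$, $\Psi(1)=1$ and $\Psi'(1)=1/\rho>1$. It therefore has exactly one fixed point $c_*\in(0,1)$.

Call a NE **$\eta$-typical** if $|p-p_*|$, $|\theta-\theta_*|$ and $|\theta'-\theta_*|$ are at most $\eta$, and the empirical laws of $(v_i,u_i)$ and $(v'_j,u'_j)$ are within quadratic Wasserstein distance $\eta$ of $\mu_*$. "With high probability" (whp) refers to $N\to\infty$ at fixed $\kappa$.

**Theorem 1.** *Fix $\kappa\in(-1,0)$, and let $\mathcal E_\delta$ be the set of NE with $|p-p_*|\le\delta$.*

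*(a) For every $\delta>0$, whp*
$$S_*-o(1)\le N^{-1}\ln|\mathcal E_\delta|\le S_*+\delta\ln(1/\rho)+o(1).$$

*(b) For every $\eta>0$ and all sufficiently small $\delta$, whp all but an exponentially small fraction of $\mathcal E_\delta$ is $\eta$-typical. All but an exponentially small fraction of its pairs have $\langle vV\rangle$ and $\langle v'V'\rangle$ within $\eta$ of $c_*$.*

In the notation of [1], these equilibria have $\nu=\theta_*/m_*$, $q_1=m_*^{-2}$ and $q_0=c_*q_1$.

**Theorem 2.** *There are absolute constants $C,\varepsilon_0>0$ such that, for fixed $\kappa=-1+\varepsilon$ with $0<\varepsilon<\varepsilon_0$, the following hold whp.*

*(a) $S_*-o(1)\le N^{-1}\ln\mathcal N\le S_*+C\varepsilon^3$. In particular,*
$$\frac1N\ln\mathcal N=\frac\varepsilon2-\frac{\varepsilon^2}4+O(\varepsilon^3).$$

*(b) All but an exponentially small fraction of the NE have $p=\frac12-\frac\varepsilon2+O(\varepsilon^2)$.*

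*(c) Every NE with $p\ge1/4$ has $\nu^x,\nu^y=\pi\varepsilon/\sqrt2+O(\varepsilon^2)$. For either player, the rescaled strategies of these NE form a set with $\|\cdot\|$-diameter between $\varepsilon/C$ and $C\varepsilon$.*

*By contrast, $\liminf N^{-1}\ln\mathbb E\mathcal N\ge \varepsilon/2-3\varepsilon^2/16-C\varepsilon^3$.*

Since $N^{-1}\ln\mathcal N$ is bounded, (a) also holds for the quenched average.

## II. The entropy of Nash equilibria and the counting formulae

The **weight** of a set of NE is $\sum\rho^k$, and the weight of a set of pairs is $\sum\rho^{k+K}$. Let $\mathcal G$ be the event that both operator norms are at most $5$. It fails with probability at most $e^{-cN}$, and all expected weights below include its indicator. Constants $C,c$ may depend on $\kappa$ and on fixed tolerances, except where stated otherwise.

### A. Single equilibria

The Kac–Rice formula [15, Ch. 6], applied to the indifference equations for each pair of supports, gives for $F\ge0$
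$$\mathbb E\Big[1_{\mathcal G}\sum_zF(z)\Big]=\sum_{I,J}\int F(z)\,f(u,u')\,\mathbb E[\mathcal J_A\mathcal J_B1_{\mathcal G}\mid u,u']\,dz.\tag{2}$$
Here $dz$ is the product of surface measure $dS(v)$, of $d\theta\prod_{i\notin I}du_i$, and of the primed counterparts. The function $f$ is the density of $(Av',B^Tv)$. Appendix A bounds the Jacobian factor by $N^C\omega_k^2$, where $\omega_k^2=(p/e)^k$.

Let $\phi$ be the standard normal density on $\mathbb R^N$. Only the components $a=\langle vu\rangle$ and $b=\langle v'u'\rangle$ of $u$ and $u'$ are correlated, so
$$f=\sigma^{-1}\phi(u)\phi(u')e^{-NQ(a,b)},\qquad Q(a,b)=\frac{\rho^2a^2+\rho^2b^2+2\rho ab}{2\sigma^2}.$$
For $\chi,\chi'>0$ we merge the complementary variables into $w=u+\chi v$ and $w'=u'+\chi'v'$. These are rescaled versions of the variables $\tilde x,\tilde y$ of [1]. Put
$$d=a+\chi-\chi'/\rho,\qquad d'=b+\chi'-\chi/\rho,\qquad t=\chi\chi'/(\rho p).$$
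Then
$$\rho^k\omega_k^2f=\sigma^{-1}(\chi\chi')^k\,\phi(w)\phi(w')\,\exp\{k(t-1-\ln t)-NQ(d,d')\}.\tag{3}$$
To check this, use $\phi(u)=\phi(w)e^{N(\chi a+\chi^2/2)}$ and expand $Q$ about $(\chi'/\rho-\chi,\ \chi/\rho-\chi')$, where its gradient is $(\chi,\chi')$.

The form $Q$ is indefinite, but we are free to choose $\chi,\chi'$. We prescribe them by
$$\chi\chi'=\rho p,\qquad \chi'-\chi=\frac{\rho(a-b)}{1+\rho}.\tag{4}$$
Then $t=1$ and $d=d'$, so the exponent in (3) is $-N\rho d^2/\varepsilon\le0$. On $\mathcal G$ we have $\chi+\chi'<6$.

Conversely, a number $\theta$ and a vector $w$ define
$$u=\min(w,\theta),\qquad \chi=\|(w-\theta)_+\|,\qquad v=(w-\theta)_+/\chi.\tag{5}$$
Thus $(\theta,w,\theta',w')$ defines a candidate $z$. Call it *admissible* if its supports have equal size, $\|u\|,\|u'\|\le5$, and $\chi,\chi'$ are within $N^{-4}$ of the solution of (4).

**Proposition 1.** *The expected weight of the NE in a set $\mathcal Z$ is at most*
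$$N^C\sup_{\theta,\theta'}\mathbb P(z\text{ is admissible and }z\in\mathcal Z),$$
*where $w,w'$ are independent standard normal vectors.*

*Proof.* In (2), average over $\chi,\chi'$ within $N^{-4}$ of their prescribed values. The exponent in (3) stays below $O(1)$. At fixed $\theta$, the map from $(I,\chi,v,(u_i)_{i\notin I})$ to $w$ is injective, with
$$dw=\sqrt N\chi^{k-1}d\chi\,dS(v)\prod_{i\notin I}du_i.$$
This absorbs $(\chi\chi')^k$ up to a bounded factor. Finally $|\theta|,|\theta'|\le5\sqrt N$. ∎

In particular, the total weight of all NE is at most $N^C$ whp.

### B. Neighbouring equilibria

Put $p_0=p_*/2$. Choose $\beta<p_0/4$ so small that $\big(\sum_{i\le7\beta N}\binom Ni\big)^2\le\rho^{-p_0N/2}$. Call a NE *crowded* if
$$\#\{i\in I:v_i<\eta_0\}+\#\{j\notin J:\theta'-u'_j<\eta_0\}>\beta N,$$
or if the same holds with the players exchanged.

**Lemma 1.** *There are $\eta_0,\tau>0$ such that the crowded NE have expected weight at most $e^{-N}$, and the following holds on $\mathcal G$. For an uncrowded NE with $p\ge p_0$, at most $\rho^{-p_0N/2}$ equilibria satisfy $\|V-v\|\le4\tau$. The same is true for the other player.*

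*Proof.* A crowded admissible candidate has $\beta N/2$ components of $w$ or of $w'$ in a fixed interval of length $7\eta_0$. This has probability at most $2^{N+1}(7\eta_0)^{\beta N/2}$, so Proposition 1 gives the first claim for small $\eta_0$.

Take $\tau=\eta_0\sqrt\beta/60$, and let $I_2,J_2$ be the supports of the neighbour. At most $\beta N$ indices have $|V_i-v_i|\ge\eta_0$, so $|I\setminus I_2|\le2\beta N$. At most $\beta N$ indices have $|U'_j-u'_j|\ge\eta_0/3$. Both $J$ and $J_2$ are larger than this, so $|\Theta'-\theta'|<\eta_0/3$, and hence $|J_2\setminus J|\le2\beta N$. Comparing sizes gives $|I\triangle I_2|,|J\triangle J_2|\le7\beta N$. ∎

The second part used only that $J$ is a set of best replies with $|I|-1\le|J|\le|I|$. It therefore also applies when one column of $B$ is deleted.

### C. Pairs of equilibria

For a pair $(z,Z)$ write
$$V=\alpha v+Dn,\qquad \|n\|=1,\qquad \langle nv\rangle=0,\qquad D=\sqrt{1-\alpha^2},$$
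and likewise $V'=\alpha'v'+D'n'$. Call the pair *separated* if $D,D'\ge\tau$. With $r=An'$ and $r'=B^Tn$ we have $U=\alpha'u+D'r$ and $U'=\alpha u'+Dr'$. The relevant matrix elements are $a_{11}=a$, $b_{11}=b$ and
$$a_{12}=\langle vr\rangle,\quad a_{21}=\langle nu\rangle,\quad a_{22}=\langle nr\rangle,\qquad b_{12}=\langle n'u'\rangle,\quad b_{21}=\langle v'r'\rangle,\quad b_{22}=\langle n'r'\rangle .$$
The conditional density of $(U,U')$ given $(u,u')$ is
$$f_2=\sigma^{-3}(DD')^{-N}\phi(r)\phi(r')\,e^{-N[Q(a_{22},b_{22})+Q(a_{12},b_{12})+Q(a_{21},b_{21})]}.$$
Define $\chi_2,\chi_2',d_2$ by (4) with $(a_{22},b_{22},P)$ in place of $(a,b,p)$. Put
$$\zeta=r-a_{12}v+\chi_2n,\qquad \zeta'=r'-b_{21}v'+\chi_2'n',\qquad \lambda=\chi_2D'/D,\qquad \lambda'=\chi_2'D/D'.$$
Then $\lambda\lambda'=\rho P$. Using $a^2/2+Q(a,b)=(a+\rho b)^2/2\sigma^2$ and the computation behind (3), we obtain
$$\rho^K\omega_K^2f_2=\sigma^{-3}(DD')^{-N}(\lambda\lambda')^K\phi(\zeta)\phi(\zeta')e^{-N\Lambda},\tag{6}$$
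$$\Lambda=\frac{\rho d_2^2}{\varepsilon}+\frac{(a_{12}+\rho b_{12})^2+(b_{21}+\rho a_{21})^2}{2\sigma^2}\ \ge 0 .$$
The merged variable of the second equilibrium is
$$H=U+\lambda V=\alpha'u+\gamma v+D'\zeta,\qquad \gamma=D'a_{12}+\lambda\alpha.\tag{7}$$
Likewise $H'=\alpha u'+\gamma'v'+D\zeta'$, with $\gamma'=Db_{21}+\lambda'\alpha'$.

Conversely, fix $z$ and the parameters $\Pi=(\Theta,\Theta',\alpha,\alpha',D,D',\gamma,\gamma')$. Vectors $\zeta,\zeta'$ then give $H,H'$, and (5) gives a candidate $Z$ together with $\lambda,\lambda'$. Call it admissible if its supports have equal size, $\|r\|,\|r'\|\le5$, and $\Pi,\lambda,\lambda'$ are within $N^{-4}$ of the values computed from $(z,Z)$.

**Proposition 2.** *The expected weight of the pairs of NE in a set $\mathcal P$ of separated pairs is at most*
$$N^C\sup_{z,\Pi}\mathbb E\big[e^{-N\Lambda};\ Z\text{ admissible},\ (z,Z)\in\mathcal P\big],$$
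*where $\zeta,\zeta'$ are independent standard normal vectors.*

*Proof.* The two-point Kac–Rice formula has density $ff_2$, and its four Jacobians contribute at most $N^C\omega_k^2\omega_K^2$ (Appendix A). Average $\alpha,D,\gamma,\lambda$ and their primed versions over windows of radius $N^{-4}$. Since $D,D'\ge\tau$, this changes (6) by a bounded factor. At fixed $\Pi$,
$$d\zeta=D'^{-N}\sqrt N\lambda^{K-1}d\lambda\,dS(V)\prod_{i\notin I_2}dU_i,$$
and similarly for $\zeta'$. These absorb the prefactor in (6). The parameters range over a set of polynomial volume, and the remaining integral over $z$ is bounded as in Proposition 1. ∎

The $N^{-4}$ rounding affects none of the estimates below, and we suppress it.

## III. Calculation of the typical number of Nash equilibria

Appendices B and C prove that the polynomial bound on the total weight is nearly attained in a typical game.

**Proposition 3.** *Whp the uncrowded NE with $p\ge p_0$ have weight at least $\exp(-N^{0.8})$.*

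### A. The distribution of the strategy strengths and the potential payoffs

The Wasserstein distance between the empirical law of $w$ and the normal law is a Lipschitz function of $w$, and its mean tends to zero. It therefore exceeds any fixed tolerance with probability at most $e^{-cN}$.

Suppose both $w$ and $w'$ are within a small tolerance, and that the candidate is admissible with $p\ge p_0$. Then $|\theta|,|\theta'|\le5/\sqrt{p_0}$. Up to errors that vanish with the tolerance,
$$\Phi(-\theta)=p=\Phi(-\theta'),\qquad \chi^2=pR(\theta),\qquad \chi'^2=pR(\theta'),\qquad \chi\chi'=\rho p .$$
These equations force $\theta=\theta'=\theta_*$ and $\chi=\chi'=\chi_*$. By Proposition 1,
$$\mathbb E\big[\text{weight of the NE with }p\ge p_0\text{ that are not }\eta\text{-typical}\big]\le N^Ce^{-c(\eta)N}.\tag{8}$$
For $\rho\ge1/2$ the constant $c(\eta)$ can be chosen independently of $\rho$.

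Let $\mathcal T_\eta$ be the set of uncrowded $\eta$-typical NE. By (8) and Proposition 3, for every $\eta>0$, whp
$$\sum_{z\in\mathcal T_\eta}\rho^k\ge e^{-o(N)}.\tag{9}$$
Letting $\eta$ tend to zero gives the lower bound of Theorem 1(a). The upper bound follows from the polynomial bound on the total weight. Comparing (8) with this lower bound, for $\delta\ln(1/\rho)<c(\eta)/2$, gives the first statement of Theorem 1(b).

### B. The overlap between equilibria

By Lemma 1, the non-separated pairs form an exponentially small fraction of the pairs in $\mathcal T_{\eta'}$. For separated pairs we use Proposition 2. For fixed $z$, the empirical law of $(v_i,u_i,\zeta_i)$ is weakly close to the product of its $(v,u)$-marginal with the normal law, except with probability $e^{-cN}$. This follows from Hoeffding's inequality applied to finitely many test functions.

It remains to identify the limits of such candidates as this tolerance and $\eta'$ tend to zero. All parameters stay in a compact set on which $\lambda>0$. In a limit, $(v,u)$ and $(V,U)$ have law $\mu_*$, and $\zeta$ is a standard normal independent of $g=u+\chi_*v$.

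By (7), $H$ has a continuous density. We also have
$$H=\min(G,\theta_*)+(\lambda/\chi_*)(G-\theta_*)_+,$$
where $G=U+\chi_*V$ is standard normal. This density jumps at $\theta_*$ unless $\lambda=\chi_*$. Hence $H=G$.

By Cramér's theorem, independent summands of a normal variable are normal. So $\alpha'u+\gamma v$ is centred normal with variance $\alpha'^2$. It equals $\alpha'g$ for $g<\theta_*$ and is affine in $g$ above $\theta_*$, so it equals $\alpha'g$ everywhere. Thus $(g,G)$ is jointly normal with correlation $\alpha'$.

Wasserstein convergence of the marginals lets us pass to the limit in $\alpha=\langle vV\rangle$, which gives $\alpha=\Psi(\alpha')$. Symmetrically, $\alpha'=\Psi(\alpha)$. Since $\Psi$ is increasing and $\alpha<1$, we get $\alpha=\alpha'=c_*$.

Hence, for small $\eta'$, the separated pairs in $\mathcal T_{\eta'}$ with an overlap more than $\eta$ from $c_*$ have exponentially small weight. Taking $\delta$ small completes the proof of Theorem 1. ∎

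### C. The total number near the zero-sum point

In this subsection constants are absolute, except in factors $N^C$. From $R(\theta)=1-\theta\sqrt{2/\pi}+O(\theta^2)$ we find
$$\theta_*=\varepsilon\sqrt{\pi/2}+O(\varepsilon^2),\qquad p_*=\tfrac12-\tfrac\varepsilon2+O(\varepsilon^2),\qquad m_*=\pi^{-1/2}+O(\varepsilon).\tag{10}$$
Hence $S_*=\varepsilon/2-\varepsilon^2/4+O(\varepsilon^3)$. As $\varepsilon\to0$ we have $c_*\to1$. For $c$ near $1$,
$$\Psi'(c)=\chi_*^{-2}\,\mathbb P(g,\tilde g>\theta_*)=\rho^{-1}-(1+o(1))\sqrt{2(1-c)}/\pi .$$
Integrating from $c_*$ to $1$ gives
$$1-c_*=(9\pi^2/8+o(1))\,\varepsilon^2.\tag{11}$$

Note that $\rho^{-K}\le e^{2\varepsilon N}$. Applying (8) with a fixed tolerance shows that, for small $\varepsilon$, whp every NE $Z$ with $P\ge1/4$ has $M=\langle V\rangle\ge1/2$ and $M'=\langle V'\rangle\ge1/2$.

We pair each such $Z$ with reference equilibria $z\in\mathcal T_\eta$. We choose $\eta\le\varepsilon^3$ so small that the empirical distribution functions of $u+\chi_*v$ and $u'+\chi_*v'$ are uniformly within $\varepsilon^3$ of $\Phi$. Write $m=\langle v\rangle$ and $m'=\langle v'\rangle$.

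**Step 1: consequences of $\Lambda\le3\varepsilon$.** Since $\sigma^2\le2\varepsilon$, this assumption makes $d_2$, $a_{12}+\rho b_{12}$ and $b_{21}+\rho a_{21}$ of order $\varepsilon$. We also have
$$a_{22}+b_{22}=2d_2+(\rho^{-1}-1)(\chi_2+\chi_2'),\qquad a_{11}=\theta m,\qquad b_{11}=\theta'm'.$$
Therefore $|a_{jl}+b_{jl}|\le C\varepsilon$ for all $j,l$.

Define the nonnegative quantities
$$\Gamma_1=\langle V(\theta-u)\rangle,\qquad \Gamma_2=\langle v(\Theta-U)\rangle,$$
and their primed versions. Complementarity gives
$$\Big\langle\Big(\frac VM-\frac vm\Big)\Big(\frac U{M'}-\frac u{m'}\Big)\Big\rangle=\frac{\Gamma_1}{Mm'}+\frac{\Gamma_2}{mM'}.$$
The two factors on the left equal $(D/M)(n-\langle n\rangle v/m)$ and $(D'/M')(r-\langle n'\rangle u/m')$. The left side is thus $DD'$ times a bounded linear combination of the $a_{jl}$. The primed identity has the same combination of the $b_{jl}$. Adding the two gives
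$$\Gamma_1+\Gamma_2+\Gamma_1'+\Gamma_2'\le C\varepsilon DD'.\tag{12}$$

Put $s=\Theta-\alpha'\theta$. Evaluating $\langle V'u'\rangle$ and $\langle vU\rangle$ yields
$$D'b_{12}=D'\theta'\langle n'\rangle-\Gamma_1',\qquad sm=\Gamma_2+D'a_{12}.$$
By (12), $b_{12}=O(\varepsilon)$. It follows that
$$|a_{12}|\le C\varepsilon,\qquad |s|\le C\varepsilon D'.\tag{13}$$

**Step 2: equilibria are close.** Suppose $\Lambda\le3\varepsilon$ and $D'\ge\varepsilon$. At least $cD'N$ indices have $\theta-u_i\in[D',2D']$. At each of them, (7) and (13) give $H_i-\Theta\ge D'(\zeta_i-3)$. So $V_i\ge D'/\lambda\ge D/6$ whenever $\zeta_i\ge4$.

By a binomial tail bound, $\Gamma_1\ge cDD'^2$ except with probability $e^{-cD'N}$. This contradicts (12) if $D'>C_1\varepsilon$ for a large absolute constant $C_1$. The same argument applies to $D$.

Call a separated pair *good* if $\Lambda\le3\varepsilon$ and $D,D'\le C_1\varepsilon$. After enlarging $C_1$, Proposition 2 bounds the expected weight of all other separated pairs by $N^Ce^{-3\varepsilon N}$. Whp the sum of $\rho^k$ over those pairs is therefore at most $e^{-\varepsilon N/2}$.

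By Lemma 1, the $z$ that are not separated from a given $Z$ have weight at most $2\rho^{p_0N/2}$. Together with (9), this shows that whp:

> $(*)$ For every NE $Z$ with $P\ge1/4$, all but an exponentially small part of the weight of $\mathcal T_\eta$ lies on good partners of $Z$.

Any two such equilibria have a common good partner, so they are within $C\varepsilon$ of each other. The lower bound on the diameter follows from Theorem 1(b) and (11). For a good pair, (13) gives $\Theta=\theta_*+O(\varepsilon^2)$, and $M'=m_*+O(\varepsilon)$. With (10) and $\nu^x=\Theta/M'$, this proves Theorem 2(c).

**Step 3: close equilibria have nearly equal supports.** Fix $K$ with $\xi=P-p_*\ge C_2\varepsilon^2$. Since $\lambda\lambda'=\rho P$, one of the players, say the first, has $\lambda\le\chi_*\sqrt{P/p_*}$. For a good pair, (7) and (13) then give
$$\gamma/\chi_*\le1+C\xi+C\varepsilon^2,\qquad |s|/D'\le C\varepsilon,\qquad 1-\alpha'\le C\varepsilon^2 .$$

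Under the law in Proposition 2, indices enter and leave the support independently.

- An index outside $I$ enters with probability $\Phi\big(-(s+\alpha'(\theta-u_i))/D'\big)$.
- An index in $I$ leaves with probability $\Phi\big((s-\gamma v_i)/D'\big)$.

Let $Ne_+$ and $Ne_-$ be the expected numbers entering and leaving. The normal density at $\theta+y$ is at most $(2\pi)^{-1/2}$ and at least $(2\pi)^{-1/2}-C(\varepsilon+|y|)$. Also $\int_0^\infty\Phi(-y)\,dy=(2\pi)^{-1/2}$. Therefore
$$e_+\le D'\Big(\frac1{2\pi}+C\varepsilon\Big)+C\varepsilon^3,\qquad e_-\ge D'\Big(\frac1{2\pi}-C\varepsilon-C\xi\Big)_+-C\varepsilon^3.$$
For $0\le h\le1$, the net change $X$ in the size of the support satisfies
$$N^{-1}\ln\mathbb Ee^{hX}\le e_+(e^h-1)-e_-(1-e^{-h})\le Ch(\varepsilon^2+\varepsilon\xi)+C\varepsilon h^2 .$$
Reaching size $K$ requires $X\ge(\xi-\eta)N$. For large $C_2$ and small $\varepsilon$, Chernoff's bound limits its probability to
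$$\exp\{-cN\min(\xi,\xi^2/\varepsilon)\}\le e^{-3\varepsilon\xi N}.$$

Now combine $(*)$, (9), Proposition 2 and Markov's inequality. Whp, for all such $K$ at once, the number of NE of size $K$ is at most
$$e^{o(N)}\rho^{-K}e^{-3\varepsilon\xi N}\le e^{N(S_*-\varepsilon\xi+o(1))}.$$
By Proposition 1, the NE with $P\le p_*+C_2\varepsilon^2$ number at most $N^Ce^{N(S_*+2C_2\varepsilon^3)}$. Those with $P\le p_*-\varepsilon^2$ number at most $N^Ce^{N(S_*-\varepsilon^3)}$. With Theorem 1(a), this proves (a) and (b).

Finally, maximizing the bound (B1) of Appendix B over $P$ gives, for small $\varepsilon$,
$$\liminf N^{-1}\ln\mathbb E\mathcal N\ge2\ln\big(1-p_*+p_*\rho^{-1/2}\big)=S_*+\varepsilon^2/16+O(\varepsilon^3).$$
This completes the proof of Theorem 2. ∎

## IV. Discussion of the results

### A. Comparison with the replica calculation

Hold $p=p_*$ fixed in the replica-symmetric functional of [1], retaining its conjugate $\hat p$. Set
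$$\hat q_0=\hat q_1=R_0=E=0,\qquad -\kappa R_1=e^{-\hat p}=\chi_*,\qquad \nu=\theta_*\sqrt{q_1}.$$
The single-site integral $L(a,b)$ of [1] is then identically $1$. The remaining saddle-point equations give $q_1=m_*^{-2}$ and $q_0=c_*q_1$, and the value of the functional is $S_*$.

Theorem 1 shows that this saddle point is exact for every $\kappa\in(-1,0)$. It includes the nontrivial overlap $q_0<q_1$, in a range where even local stability had not been established.

The maximum of the entropy over $p$ is a different point. Theorem 2 shows that near the zero-sum game it exceeds $S_*$ by only $O(\varepsilon^3)$. No bound on $\mathbb E\mathcal N$ could give the coefficient $-1/4$, because the annealed entropy is larger by at least $\varepsilon^2/16+O(\varepsilon^3)$.

### B. The statistical properties of Nash equilibria

Theorem 2(c) holds for each individual equilibrium with $p\ge1/4$. Although these equilibria are exponentially numerous, their payoffs agree up to a relative error $O(\varepsilon)$. Among them, the choice of equilibrium has no effect on the payoff to leading order.

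## V. Summary and outlook

Weighting a NE by $|\kappa|^k$ turns its Kac–Rice density, and that of a pair, into a Gaussian probability. With self-averaging, this gives the exact quenched entropy at one support fraction for every negative correlation. Using those equilibria as references gives the total entropy through second order in $1+\kappa$.

We have not proved the full replica-symmetric formula of [1]. The term of order $\varepsilon^3$, the exact total entropy at a given $\kappa$, and the range $\kappa\ge0$ lie beyond these arguments. Theorem 2(c) also says nothing about supports smaller than $N/4$.

## Appendix A: The normalizing determinants

The Jacobian $\mathcal J_A$ is $\sqrt k$ times the absolute determinant of $A_{IJ}$, compressed to a map from $v'^\perp\cap\mathbb R^J$ to $\mathbf 1^\perp\cap\mathbb R^I$. The definition of $\mathcal J_B$ is symmetric.

**Upper bound.** Condition on $Av',An',B^Tv,B^Tn$, or only on $Av',B^Tv$. In suitable orthonormal bases, the compressed matrix contains a $(k-3)\times(k-3)$ block of independent $N(0,1/N)$ entries that is independent of the conditioning.

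On $\mathcal G$, interlacing bounds the determinant by $5^4$ times the product of the $k-5$ largest singular values of this block. That product is at most the sum of the absolute values of its $O(N^4)$ minors of order $k-5$. A standard normal $l\times l$ matrix has $\mathbb E\det^4=\prod_{j\le l}j(j+2)$.

Hence $\mathcal J_A1_{\mathcal G}$ has conditional $L^4$ norm at most $N^C\omega_k$. For $k\le5$ this is immediate. Hölder's inequality gives the bounds used in Section II.

**Lower bound.** Condition on $u,u'$. Choose a basis of $\mathbf 1^\perp\cap\mathbb R^I$ in which all vectors but the first are orthogonal to $v$. The corresponding $k-2$ rows have independent $N(0,1/N)$ entries. The first row is independent of them and has covariance at least $\sigma^2/N$.

The absolute determinant is thus $N^{-(k-1)/2}|Y|\prod_{j=2}^{k-1}X_j$. Here $Y$ is normal with variance at least $\sigma^2$, and the $X_j$ are independent chi variables with $j$ degrees of freedom. Since $\ln X_j$ has mean $\frac12\ln j+O(1/j)$ and variance $O(1/j)$, we have $\mathcal J_A\ge N^{-C}\omega_k$ with conditional probability at least $3/4$.

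## Appendix B: The first two moments

Call a NE *bounded* if $p\ge p_0$ and
$$\max_i x_i,\quad \max_j y_j,\quad |\nu^x|,\quad |\nu^y|\ \le\ \ln N .$$
Let $\Xi$ be the largest absolute entry of $A^Tx$ and $By$. Call a NE *regular* if it is bounded, uncrowded and has $\Xi\le\ln N$.

For $P\in[p_*,3p_*/2]$ and $k=\lceil PN\rceil$ we claim that
$$\mathbb E[\text{weight of regular NE of size }k]\ge N^{-C}e^{-2N\,\mathrm{KL}(P)},\tag{B1}$$
where $\mathrm{KL}(P)=P\ln\frac P{p_*}+(1-P)\ln\frac{1-P}{1-p_*}$.

In (2), restrict $\theta,\theta'$ to $[\theta_*,\theta_*+N^{-2}]$. Average $\chi,\chi'$ over a fixed compact neighbourhood of $\sqrt{\rho P}$, and change variables to $w,w'$ using (3). The term $t-1-\ln t$ is nonnegative and may be dropped.

Both $w$ and $w'$ have exactly $k$ entries above their thresholds with probability at least $N^{-C}e^{-2N\mathrm{KL}(P)}$. Condition on this. We have $R(\theta_*)=\rho$ and $\mathbb E[g(g-\theta)\mid g>\theta]=1$. By Chebyshev's inequality, with probability at least $1/2$,
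$$\chi^2=\rho P+O(N^{-1/2}),\qquad a+\chi=\langle wv\rangle=P/\chi+O(N^{-1/2}),$$
together with the primed relations. Then $NQ(d,d')=O(1)$. With conditional probability tending to one, the candidate is also bounded and uncrowded, the entries of $w,w'$ are $O(\sqrt{\ln N})$, and $\|u\|^2,\|u'\|^2\le2$.

Given such $u,u'$, the mean of $A$ is
$$N^{-1}\big[uv'^T-\rho\,v(u'-bv')^T\big],$$
which has norm at most $2\sqrt2$. Conditioning reduces the covariance, so by Anderson's inequality the fluctuating part has norm at most $2+o(1)$ whp. The entries of $A^Tx$ have means $O(\sqrt{\ln N})$ and bounded variances. The same holds for $B$.

Thus $\mathcal G$ and $\Xi\le\ln N$ hold with conditional probability tending to one. The lower bound of Appendix A now proves (B1).

Let $W_0$ be the weight of the regular NE, multiplied by $1_{\mathcal G}$. Taking $P=p_*$ gives $\mathbb EW_0\ge N^{-C}$. In $\mathbb EW_0^2$, separated pairs contribute at most $N^C$ by Proposition 2. The other pairs contribute at most $\mathbb EW_0\le N^C$ by Lemma 1. The Paley–Zygmund inequality gives
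$$\mathbb P(W_0\ge N^{-C})\ge N^{-C}.\tag{B2}$$

## Appendix C: Self-averaging

Here *overwhelming* probability means $1-O(N^{-q})$ for every fixed $q$.

### 1. A family of thin intervals

We use Cartan's estimate [16, Lecture 11]. Let $f$ be analytic for $|z|\le2eR$, with $|f(0)|=1$, and let $\eta>0$ be small. Then
$$\ln|f(z)|\ge-\ln(15e^3/\eta)\,\ln\max_{|z'|=2eR}|f(z')|$$
for $|z|\le R$, outside discs whose radii sum to at most $\eta R$.

**Lemma 2.** *Take finitely many weights $W_s>0$ and lengths $\ell_s\in(0,1]$, and put $\mathcal M=\sum W_s\ell_s$. Let $Y_s$ be jointly normal, with $|\mathbb EY_s|\le CN^{0.1}$ and $\operatorname{Var}Y_s\le\ln N$. Write $s\sim s'$ if $\operatorname{Var}(Y_s-Y_{s'})<\tau^2$, and assume that $\sum_{s'\sim s}W_{s'}\le e^{-cN}\mathcal M$ for every $s$. Put*
$$f(y)=\sum_sW_s\,1\{|y+Y_s|\le\ell_s/2\}.$$
*If $g_0$ is an independent standard normal, then $f(g_0)\ge\mathcal Me^{-N^{0.21}}$ with overwhelming probability.*

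*Proof.* Normalize $\mathcal M=1$, and put $\Omega=N^{0.104}$ and $L=N^{0.101}$. Write $f=f_0+f_1$, where $f_0$ contains the Fourier frequencies in $[-\Omega,\Omega]$. Since $|\hat f|\le1$, the function $f_0$ is entire and $|f_0(z)|\le\Omega e^{\Omega|\operatorname{Im}z|}$.

Expand $\mathbb E\int|f_1|^2$ over pairs, using Plancherel's theorem. At frequency $\omega$, a pair with $s\not\sim s'$ contributes at most $W_sW_{s'}\ell_s\ell_{s'}e^{-\tau^2\omega^2/2}$. A pair with $s\sim s'$ contributes at most $W_sW_{s'}(\ell_s+\ell_{s'})/2$ in total. Hence
$$\mathbb E\int|f_1|^2\le Ce^{-\tau^2\Omega^2/2}+e^{-cN}.$$
By Markov's inequality, with overwhelming probability,
$$\int|f_1|^2\le e^{-2N^{0.207}}\qquad\text{and}\qquad\int_{-L}^Lf\ge\tfrac12 .$$
Then $f_0(y_1)\ge1/(6L)$ for some $y_1\in[-L,L]$. Apply Cartan's estimate to $f_0/f_0(y_1)$, centred at $y_1$, with $R=2L$. Outside a subset of $[-L,L]$ of length $N^{-q}$,
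$$|f_0|\ge e^{-C_q\Omega L\ln N}\ge2e^{-N^{0.206}}.$$
Also $|f_1|\le e^{-N^{0.206}}$ outside a set of smaller length. Since $f\ge0$, the claim follows. ∎

### 2. The effect of one column

Define
$$W=\sum_{\text{bounded NE}}\rho^k\,e^{-N^{0.7}(\Xi-\ln N)_+},\qquad F=\ln\big(W+e^{-N^{0.8}}\big).$$
Then $W\ge W_0$ and $|F|\le CN$.

**Lemma 3.** *For each $j$ there is a function $F_j$ of $A$ and the columns of $B$ other than $j$, with $|F_j|\le CN$, such that $|F-F_j|\le N^{1/4}$ with overwhelming probability.*

*Proof.* Condition on $A$ and those columns. We may assume that both have norm at most $5$, setting $F_j=0$ otherwise. Since $\langle x\rangle=1$,
$$G(x):=\frac{(B^Tx)_j-\nu^y}{\sigma}=g_0+\frac{g_\perp\cdot x}{\sqrt N}-\frac{\rho(A^Tx)_j+\nu^y}{\sigma}.$$
Here $g_0$ is standard normal, $g_\perp$ is an independent standard normal vector in $\mathbf 1^\perp$, and $\nu^y$ is read off from the other columns in $J$.

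*The pieces.* Given $(I,J)$, the matrix $A$ determines $y$. Impose every condition for a bounded NE except the one on column $j$.

- If $j\notin J$, at most one point $x$ remains. It is a NE when $G(x)<0$. Call it a *piece*, with $\ell_s=1$.
- If $j\in J$, the remaining $x$ form a possibly empty segment, and a NE is a zero of the affine function $G$ on it. Cut the segment into $N^4$ equal *pieces*. The increment $\Delta_s$ of $G$ along a piece is normal and independent of $g_0$. Put $\ell_s=|\mathbb E\Delta_s|+\operatorname{sd}(\Delta_s)\le1$.

In both cases a piece carries a NE with probability at most $\ell_s$.

Let $x_s$ be the midpoint of a piece. Let $\Xi_s$ be the value of $\Xi$ there when column $j$ of $B$ is replaced by zero, and put
$$W_s=\rho^ke^{-N^{0.7}(\Xi_s-\ln N)_+}.$$
With overwhelming probability $\max_i|B_{ij}|\le N^{-1/2}\ln N$. In that case a NE on the piece contributes $W_s$ to $W$, up to a factor $e^{\pm N^{0.21}}$.

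Retain a piece if $\Xi_s\le3N^{0.1}$ and it contains a point whose $v,u'$ satisfy the uncrowdedness condition with column $j$ disregarded. A NE on a discarded piece is crowded or has $\Xi\ge2N^{0.1}$. By Proposition 1 and Lemma 1, such NE contribute at most $e^{-N^{0.8}}$ to $W$, with overwhelming probability. Sum over retained pieces to define
$$\mathcal M=\sum_s W_s\ell_s,\qquad F_j=\ln\big(\mathcal M+e^{-N^{0.8}}\big).$$

*Upper bound.* Markov's inequality gives $F\le F_j+N^{1/4}$ with overwhelming probability.

*Lower bound.* This is trivial unless $\mathcal M\ge e^{-N^{0.8}}$, which we now assume. Put $\delta=e^{-N^{0.22}}$. Say that a segment piece is *hit* if $|G(x_s)|\le\delta\ell_s/2$, and that a point piece is hit if $|G(x_s)+\delta|\le\delta/2$.

Lemma 2 applies with lengths $\delta\ell_s$. The bounds on the means and variances follow from boundedness and $\Xi_s\le3N^{0.1}$. Moreover $\operatorname{Var}(Y_s-Y_{s'})=\|x_s-x_{s'}\|^2$, so Lemma 1 gives
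$$\sum_{s'\sim s}W_{s'}\le N^4\rho^{p_0N/2}\le e^{-cN}\delta\mathcal M .$$
The hit pieces therefore have $\sum W_s\ge\delta\mathcal Me^{-N^{0.21}}$ with overwhelming probability.

A hit piece carries a NE unless it is a segment with $|\Delta_s|\le\delta\ell_s$. That inequality has probability at most $C\delta$. Given $g_\perp$, a hit has probability at most $\delta\ell_s$. These exceptions thus have expected $\sum W_s$ at most $C\delta^2\mathcal M$, and by Markov's inequality they are negligible with overwhelming probability. Hence $W\ge\delta\mathcal Me^{-3N^{0.21}}$, and $F\ge F_j-N^{1/4}$. ∎

### 3. Proof of Proposition 3

Given $A$, the columns of $B$ are independent. Lemma 3 bounds the martingale differences obtained by revealing them by $C_qN^{1/4}$ in $L^q$. Burkholder's inequality gives
$$\|F-\mathbb E[F\mid A]\|_{L^q}\le C_qN^{3/4}.$$
Exchanging the players gives the same bound for $\mathbb E[F\mid B]$.

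The operator $T=\mathbb E[\mathbb E[\,\cdot\mid A]\mid B]$ is a contraction on $L^q$, so $\|F-T^lF\|_{L^q}\le C_q\,l\,N^{3/4}$. By the Hermite expansion, $T$ shrinks the $L^2$ norm of a centred function by a factor $\rho$ or better. Take $l=C_q\ln N$ and use $|F|\le CN$ to obtain
$$\|F-\mathbb EF\|_{L^q}\le C_qN^{3/4}\ln N .$$

Thus $|F-\mathbb EF|\le N^{0.77}$ with overwhelming probability. By (B2), $F\ge-C\ln N$ with probability at least $N^{-C}$, so $\mathbb EF\ge-2N^{0.77}$. It follows that $W\ge e^{-4N^{0.77}}$ whp. The crowded NE have weight at most $e^{-N/2}$ whp, and removing them proves the proposition. ∎
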